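\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{st}{Statement}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemm}{Lemma}[section]
\newtheorem{Defin}{Definition}[section]
\newenvironment{demo}{\noindent{\bf Proof: }}{\hfill $\diamond$\medskip}

\begin{document}

\title{\Large On a Short Proof That Morse-Smale Diffeomorphisms of the Sphere without Heteroclinic Intersections Embed into Topological Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J.~Palis asked which Morse-Smale diffeomorphisms are time one maps of topological flows. V.~Grines, E.~Gurevich and O.~Pochinka showed that on the sphere $S^n$, $n\geq 4$, his necessary conditions suffice if there are no heteroclinic intersections. We give a short proof of their theorem. Apart from structural stability it uses only textbook differential topology, chiefly the fact that circles do not knot in dimension four and higher. It needs neither the Annulus Theorem, nor piecewise linear topology, nor a classification theorem. The flow is lifted from a circle action on an orbit space, and near each saddle it is given by a formula.
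\end{abstract}

\sloppy

\section{Introduction and statements of results}

Let $M^n$ be a closed connected smooth manifold. A {\it topological flow} on $M^n$ is a continuous action $(t,p)\mapsto X^t(p)$ of the group $\mathbb R$. A homeomorphism $f$ {\it embeds} into this flow if $f=X^1$. Continuous flows are the natural setting for the embedding problem, since a generic diffeomorphism is not generated by a vector field~\cite{Pa74}.

A diffeomorphism $f$ is called {\it Morse-Smale} if its non-wandering set $\Omega_f$ consists of finitely many hyperbolic periodic points whose stable and unstable manifolds $W^s_p$, $W^u_q$ meet transversally. Palis~\cite{Pa} observed that if such an $f$ embeds into a topological flow, then
\begin{itemize}
\item[(1)] all its periodic points are fixed;
\item[(2)] it preserves the orientation of each of their invariant manifolds;
\item[(3)] for distinct saddles $p,q$, no component of $W^s_p\cap W^u_q$ is compact.
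\end{itemize}
He proved the converse for surfaces. In dimension three the converse fails, because separatrices may have wild closures; a criterion for this dimension is given in~\cite{GGMP}. In higher dimensions Grines, Gurevich and Pochinka~\cite{GGP} obtained the following result. The purpose of this paper is to prove it in a simpler way.

\begin{Th}\label{main}
Let $n\geq 4$ and let $f:S^n\to S^n$ be a Morse-Smale diffeomorphism such that
\begin{itemize}
\item[i)] every point of $\Omega_f$ is fixed;
\item[ii)] for every $p\in\Omega_f$ the maps $f|_{W^s_p}$ and $f|_{W^u_p}$ preserve orientation;
\item[iii)] $W^s_p\cap W^u_q=\emptyset$ whenever $p$ and $q$ are distinct saddles.
\end{itemize}
Then $f$ is the time one map of a topological flow on $S^n$.
\end{Th}

\section{Comments to Theorem~\ref{main}}

The proof in~\cite{GGP} is carried out in the topological category. To straighten the separatrices in an orbit space, it uses Gluck's taming theorem, Hudson's piecewise linear unknotting theorem, Brown's collaring theorem, the Annulus Theorem, a product theorem for nested solid tori from~\cite{GGM}, and Max's theorem on extending homeomorphisms of $\mathbb S^{n-2}\times\mathbb S^1$. A model flow is then assembled on an abstract manifold, and the classification theorem of~\cite{GGP15} shows that its time one map is conjugate to $f$. The classification by colored graphs in~\cite{GGPM} rests on the same straightening technique. The subject is surveyed in~\cite{survey}. More recently, Gurevich and Imaev~\cite{GI} proved that for $n\geq4$ the separatrices of dimensions $1$ and $n-1$ form a trivial frame in the basin of a sink. None of these results is used below.

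Several ideas are taken from earlier work. Orbit spaces and linearizing neighborhoods come from the study of three-dimensional diffeomorphisms~\cite{BG,BGMP,book}. From~\cite{GGP} we take the intersection number argument of Proposition~\ref{index}, the description of the orbit space by surgeries along circles, and the plan of straightening nested solid tori from the outside in.

The simplification comes from two changes.

First, we make $f$ linear in {\it smooth} charts at its fixed points, by structural stability, and keep track of parametrizations. All solid tori are then smooth tubular neighborhoods, and all gluing maps are the identity in suitable coordinates. The topological theorems listed above give way to the standard facts of Statement~\ref{top}.

Second, we straighten a parametrized collar of each separatrix, and not only the separatrix itself. The resulting flow then visibly extends over the saddles, so no model flow and no classification are needed.

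\section{The scheme of the proof of Theorem~\ref{main}}\label{scheme}

Throughout, smooth means $C^\infty$, $\mathbb S^1=\mathbb R/\mathbb Z$, and $\mathbb B_r\subset\mathbb R^{n-1}$ is the closed ball of radius $r$ about the origin, so that $\mathbb S^{n-2}=\partial\mathbb B_1$. Let $\Omega^i_f$ be the set of fixed points $p$ of {\it index} $\dim W^u_p=i$. Sinks and sources are called {\it nodes}.

In Section~\ref{MS} we reduce the theorem to the case where $f$ is smooth and is linear near its fixed points, and we check that every saddle has index $1$ or $n-1$. Put
$$A_f=\bigcup_{p\in\Omega^0_f\cup\Omega^1_f}W^u_p,\qquad R_f=\bigcup_{p\in\Omega^n_f\cup\Omega^{n-1}_f}W^s_p,\qquad V_f=S^n\setminus(A_f\cup R_f).$$

For an open invariant set $V$ of wandering points, let $\widehat V=V/f$ be its orbit space and let $[p]\in\widehat V$ be the orbit of $p$. The projection $V\to\widehat V$ is a covering, and $\widehat V$ is a smooth manifold provided it is Hausdorff. A loop in $\widehat V$ has {\it degree} $m$ if its lift starting at a point $p$ ends at $f^m(p)$.

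\begin{Defin}
A trivialization of a component $Q$ of $\widehat V$ is a diffeomorphism $\psi:Q\to\mathbb S^{n-1}\times\mathbb S^1$ such that the loops $s\mapsto\psi^{-1}(z,s)$ have degree $1$. A component that admits a trivialization is called standard.
\end{Defin}

For each saddle $\sigma$, the linear chart provides a collar
$$c_\sigma:\mathbb S^{n-2}\times(-3,3)\times\mathbb S^1\to\widehat V_f$$
of the projection of the $(n-1)$-dimensional separatrix of $\sigma$; see formula~(\ref{collar}). Section~\ref{triv} is devoted to the following key lemma.

\begin{Lemm}\label{key}
The space $\widehat V_f$ has a trivialization $\psi$ such that for every saddle $\sigma$
\begin{equation}\label{straight}
\psi\big(c_\sigma(v,u,s)\big)=\big(e_\sigma(\Theta_\sigma(s)v,u),\,s\big)\qquad\text{for }|u|\leq1,
\end{equation}
where $e_\sigma:\mathbb S^{n-2}\times[-1,1]\to\mathbb S^{n-1}$ is an embedding and $\Theta_\sigma:\mathbb S^1\to O(n-1)$ is a smooth map.
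\end{Lemm}

In Section~\ref{flow} we lift the rotation of the factor $\mathbb S^1$ to $V_f$ and extend it to $S^n$ by continuity.

\section{Morse-Smale diffeomorphisms without heteroclinic intersections}\label{MS}

\subsection{Basic facts}

We use two classical properties of Morse-Smale diffeomorphisms, valid in every dimension.

\begin{st}[\cite{Sm,Pa,PS}]\label{classic}
Let $f$ be a Morse-Smale diffeomorphism of a closed manifold $M^n$.
\begin{enumerate}
\item The stable manifolds of the periodic points are submanifolds that partition $M^n$, and so are the unstable manifolds. Moreover, $W^s_p\cap W^u_p=\{p\}$ for every $p\in\Omega_f$.
\item Every diffeomorphism sufficiently $C^1$-close to $f$ is Morse-Smale and is topologically conjugate to $f$.
\end{enumerate}
\end{st}

Conditions i)--iii) and the conclusion of Theorem~\ref{main} are invariant under topological conjugacy. So we are free to perturb $f$, and we first make it smooth. Next, in a chart centered at a fixed point, we replace $f(z)$ by
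$$f(z)+\beta(z/r)\big(Tz-f(z)\big),$$
where $\beta$ is a bump function equal to $1$ near $0$ and $T$ is a matrix with simple eigenvalues. This perturbation is $C^1$-small if $T$ is close to $df(0)$ and $r$ is small. It creates no new fixed points, since the two maps are conjugate. Thus from now on we assume:

\begin{quote}\it
$f$ is smooth, satisfies i)--iii), and in a smooth chart at each fixed point it is a linear map with simple eigenvalues.
\end{quote}

By ii), each of these linear maps has positive determinant on its stable and on its unstable subspace. Extending the chart by iteration, we parametrize each $W^s_p$ and $W^u_p$ by the corresponding subspace so that $f$ becomes linear on it.

Put
$$V_\emptyset=\bigcup_{\omega\in\Omega^0_f}(W^s_\omega\setminus\omega).$$
By iii) and Statement~\ref{classic}, $W^u_\sigma\setminus\sigma\subset V_\emptyset$ for every saddle $\sigma$.

\subsection{Indices of the saddles}

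\begin{Prop}\label{index}
Every saddle has index $1$ or $n-1$. If $\sigma\in\Omega^1_f$, then the two components of $W^u_\sigma\setminus\sigma$ cannot be joined by a path that avoids $W^s_\sigma$ and the sources.
\end{Prop}
\begin{demo}
Let $0<j<n$. Two continuous maps $\mathbb S^j\to S^n$ and $\mathbb S^{n-j}\to S^n$ cannot meet in exactly one pair of points, near which they are smooth and transversal. Otherwise their intersection number mod $2$ would be $1$, although both maps are null-homotopic.

Suppose that a saddle $\sigma$ has index $j\geq2$. The connected set $W^u_\sigma\setminus\sigma$ lies in the basin of a single sink $\omega$, and the forward iterates of its compact fundamental domain converge uniformly to $\omega$. Hence the parametrization $\mathbb R^j\to W^u_\sigma$ extends continuously to $\mathbb S^j$ by $\infty\mapsto\omega$. Likewise, if $n-j\geq2$, the parametrization of $W^s_\sigma$ extends to $\mathbb S^{n-j}$, with $\infty$ going to a source.

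For $2\leq j\leq n-2$ these two spheres meet only at $\sigma$, and transversally, which is impossible. For $j=1$, a path as in the statement, closed up by an arc of $W^u_\sigma$, would be a loop meeting the second sphere only at $\sigma$, and transversally. This is impossible too.
\end{demo}

\subsection{Canonical neighborhoods of the saddles}

Let $L$ be a linear automorphism of $\mathbb R^k$ with simple eigenvalues and $\det L>0$, either contracting or expanding. In a real canonical basis $L=\Lambda O$, where $\Lambda$ is the diagonal matrix of the moduli of the eigenvalues and $O\in SO(k)$ commutes with $\Lambda$. Write $O=e^J$ with $J$ skew-symmetric and put
$$P_s=\Lambda^se^{sJ},\qquad s\in\mathbb R.$$
Then $P_{s+1}=LP_s$. The map $(v,s)\mapsto P_sv$ is a diffeomorphism $\mathbb S^{k-1}\times\mathbb R\to\mathbb R^k\setminus0$, because each nonzero orbit of $\Lambda^s$ crosses the unit sphere once and transversally. Applying this to the sinks, with $k=n$, we get:

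\begin{Prop}\label{sinks}
The space $\widehat V_\emptyset$ is a closed manifold, and all its components are standard.
\end{Prop}

Near a saddle $\sigma$ the map $f$ has the form
$$a(x,y)=(\lambda x,Ly),\qquad x\in\mathbb R,\quad y\in\mathbb R^{n-1},\quad\lambda>0.$$
For index $1$ we have $\lambda>1$ and $L$ is contracting. For index $n-1$ we have $\lambda<1$ and $L$ is expanding. We omit the dependence on $\sigma$ from the notation when no confusion can arise. Define
$$\rho(P_sv)=\lambda^{-s}\ \ (|v|=1),\qquad\rho(0)=0,\qquad u(x,y)=x\rho(y).$$
For both indices $\rho$ is continuous, $\rho(y)\to0$ if and only if $y\to0$, and $P_s(\mathbb B_1)=\{\rho\leq\lambda^{-s}\}$. Since $\rho(Ly)=\rho(y)/\lambda$, the function $u$ is $a$-invariant. Put $\mathbb U_\varepsilon=\{|u|<\varepsilon\}$.

An orbit with $y\neq0$ has a point with $y$ in a fixed compact subset of $\mathbb R^{n-1}\setminus0$, and an orbit with $x\neq0$ has a point with $|x|$ between $1$ and $\lambda$. By compactness we obtain the following property.

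\begin{itemize}
\item[$(*)$] An open $a$-invariant set containing $\{x=0,\ y\neq0\}$ contains $\mathbb U_\varepsilon\cap\{y\neq0\}$ for small $\varepsilon$. One containing $\{y=0,\ x\neq0\}$ contains $\mathbb U_\varepsilon\cap\{x\neq0\}$ for small $\varepsilon$.
\end{itemize}

\begin{Prop}\label{nbh}
For the saddles $\sigma$ there are smooth embeddings $\chi_\sigma:\mathbb U_3\to S^n$ with pairwise disjoint images $N_\sigma$, such that $\chi_\sigma a=f\chi_\sigma$ and $\chi_\sigma$ maps the stable and unstable subspaces $E^s$, $E^u$ of $a$ onto $W^s_\sigma$, $W^u_\sigma$.
\end{Prop}
\begin{demo}
Let $\chi_\sigma$ be the linear chart on a small box $\{|x|<\delta,\ |y|<\delta\}$. Both $|x|$ and $|y|$ are monotone along an orbit of $a$, so its visits to the box are consecutive. Therefore the rule $\chi_\sigma a^m=f^m\chi_\sigma$ extends $\chi_\sigma$ to a local diffeomorphism on the union of the iterates of the box. It maps $E^s$ and $E^u$ bijectively onto $W^s_\sigma$ and $W^u_\sigma$. By $(*)$, for small $\varepsilon$ it is defined on $\mathbb U_\varepsilon$ and maps $\mathbb U_\varepsilon\setminus E^s$ into $V_\emptyset$.

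Consider the induced local homeomorphism
$$\bigsqcup_\sigma(\mathbb U_\varepsilon\setminus E^s)/a\to\widehat V_\emptyset .$$
It is injective on the compact set $\bigsqcup_\sigma(E^u\setminus0)/a$, hence on a neighborhood of this set. By $(*)$ it is injective everywhere once $\varepsilon$ is decreased. Since $f$ acts freely on $V_\emptyset$, the map $\bigsqcup_\sigma\chi_\sigma$ is injective on $\bigsqcup_\sigma(\mathbb U_\varepsilon\setminus E^s)$. A local homeomorphism of manifolds that is injective on an open dense set is injective, so $\bigsqcup_\sigma\chi_\sigma$ is injective on $\bigsqcup_\sigma\mathbb U_\varepsilon$. Rescaling $x$ turns $\mathbb U_\varepsilon$ into $\mathbb U_3$.
\end{demo}

The set $N_\sigma$ contains no node and misses the invariant manifolds of the other saddles. Hence $\chi_\sigma(\mathbb U_3\cap\{y\neq0\})\subset V_f$. The orbit space of this set is parametrized diffeomorphically by
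\begin{equation}\label{collar}
c_\sigma(v,u,s)=[\chi_\sigma(u\lambda^s,P_sv)],\qquad(v,u,s)\in\mathbb S^{n-2}\times(-3,3)\times\mathbb S^1.
\end{equation}
The parameter $u$ here equals the value of the function $u$. We denote by $C_\sigma$ the part $|u|\leq1$ of this collar. The sets $C_\sigma$ are compact, connected and pairwise disjoint.

\section{Triviality of the orbit space and of the collars}\label{triv}

\subsection{Circles and their tubular neighborhoods}

We need three standard facts. The first is Whitney's general position theorem~\cite{Wh} combined with isotopy extension. The other two are the uniqueness of tubular neighborhoods and of collars; see \cite[Chapters 4 and 8]{Hi} or \cite[Chapter III]{Ko}.

\begin{st}\label{top}
Let $M$ be a smooth $n$-manifold without boundary. In items 1 and 2, $h$ denotes the final map of a compactly supported smooth isotopy of $M$ starting at the identity.
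\begin{enumerate}
\item If $n\geq4$ and $\gamma_0,\gamma_1:\mathbb S^1\to M$ are homotopic smooth embeddings, then $h\gamma_0=\gamma_1$ for some $h$.
\item If smooth embeddings $j_0,j_1:\mathbb B_r\times\mathbb S^1\to M$ agree on $\{0\}\times\mathbb S^1$, then $hj_0(w,s)=j_1(\Theta(s)w,s)$ for some $h$ and some smooth $\Theta:\mathbb S^1\to O(n-1)$.
\item Given two smooth collars of the boundary of a compact manifold, some diffeomorphism of this manifold, fixed on the boundary, carries the first collar to the second near the boundary.
\end{enumerate}
\end{st}

A {\it tube} in a component $Q$ of an orbit space is a smooth embedding $j:\mathbb B_r\times\mathbb S^1\to Q$ whose loops $s\mapsto j(w,s)$ have degree $1$.

\begin{Prop}\label{tube}
Let $\psi$ be a trivialization of $Q$, let $\Pi\subset\mathbb S^{n-1}$ be a simply connected domain, and let $d:\mathbb B_r\to\Pi$ be a smooth embedding. Suppose that $j:\mathbb B_r\times\mathbb S^1\to Q$ is a tube with image in $\psi^{-1}(\Pi\times\mathbb S^1)$. Then there are a trivialization $\psi'$, equal to $\psi$ outside $\psi^{-1}(\Pi\times\mathbb S^1)$, and a smooth map $\Theta:\mathbb S^1\to O(n-1)$ such that
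$$\psi'j(w,s)=\big(d(\Theta(s)w),s\big).$$
\end{Prop}
\begin{demo}
The degree identifies $\pi_1(\Pi\times\mathbb S^1)$ with $\mathbb Z$. So the loops $s\mapsto\psi j(0,s)$ and $s\mapsto(d(0),s)$ are homotopic in $\Pi\times\mathbb S^1$. Apply items 1 and 2 of Statement~\ref{top}, in turn, with $M=\Pi\times\mathbb S^1$. Extend the composite diffeomorphism $h$ by the identity and put $\psi'=h\psi$. Degrees are unchanged, because $h$ is isotopic to the identity.
\end{demo}

\begin{Cor}\label{compl}
For every tube $j:\mathbb B_1\times\mathbb S^1\to Q$ in a standard component there is a tube $j':\mathbb B_1\times\mathbb S^1\to Q$ with image $Q\setminus j({\rm int}\,\mathbb B_1\times\mathbb S^1)$ such that $j'=j$ on $\mathbb S^{n-2}\times\mathbb S^1$.
\end{Cor}
\begin{demo}
Apply Proposition~\ref{tube} with $\Pi=\mathbb S^{n-1}$ and with $d$ a diffeomorphism onto a hemisphere. Put $j'(w,s)=(\psi')^{-1}\big(\tau d(\Theta(s)w),s\big)$, where $\tau$ is the reflection in the equator.
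\end{demo}

\subsection{A surgery along one-dimensional separatrices}

\begin{Prop}\label{surgery}
The space $\widehat V_f$ is connected and standard. For every saddle $\sigma$ there are tubes $k^\pm_\sigma:\mathbb B_3\times\mathbb S^1\to\widehat V_f$ whose images cover $\widehat V_f$ and intersect exactly in $C_\sigma$, and such that
\begin{equation}\label{k}
k^\pm_\sigma(rv,s)=c_\sigma\big(v,\pm(2-r),s\big)\qquad\text{for }|v|=1,\ 1\leq r\leq3.
\end{equation}
\end{Prop}
\begin{demo}
For $\Sigma\subset\Omega^1_f$ put
$$V_\Sigma=\bigcup_{p\in\Omega^0_f\cup\Sigma}W^s_p\ \setminus\bigcup_{p\in\Omega^0_f\cup\Sigma}W^u_p .$$
For empty $\Sigma$ this is the set $V_\emptyset$ defined above, and for $\Sigma=\Omega^1_f$ it is $V_f$. We show by induction that $V_\Sigma$ is open and that $\widehat V_\Sigma$ is a closed manifold with standard components. Proposition~\ref{sinks} is the base of the induction. Suppose the claim holds for $\Sigma$, take $\sigma\in\Omega^1_f\setminus\Sigma$, and put $\Sigma'=\Sigma\cup\{\sigma\}$.

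\smallskip
{\bf Step 1.} {\it Description of $\widehat V_{\Sigma'}$.}
We have $N_\sigma\setminus W^s_\sigma\subset V_\Sigma$, so the formula
$$j_\pm(w,s)=[\chi_\sigma(\pm\lambda^s,P_sw)],\qquad w\in\mathbb B_1,$$
defines two tubes in $\widehat V_\Sigma$. Their images $D_\pm$ are the projections of the sets $\chi_\sigma(\{\pm x>0,\ |u|\leq1\})$. Their central circles $\gamma_\pm$ are the projections of the two unstable separatrices of $\sigma$. On the boundary,
$$j_\pm(v,s)=c_\sigma(v,\pm1,s).$$
The tubes lie in different components $Q_\pm$ of $\widehat V_\Sigma$. Indeed, a path from $\gamma_+$ to $\gamma_-$ would lift to a path in $V_\Sigma$ joining the two separatrices, contrary to Proposition~\ref{index}.

The set $V_{\Sigma'}=(V_\Sigma\setminus W^u_\sigma)\cup(N_\sigma\setminus W^u_\sigma)$ is open. Its orbit space is the union of two open Hausdorff subsets: $\widehat V_\Sigma\setminus(\gamma_+\cup\gamma_-)$ and the image of $c_\sigma$. If two points do not lie in the same one of these subsets, then one of them has $u=0$ and the other is outside the image of $c_\sigma$. Such points are separated by the open sets $c_\sigma(\{|u|<1\})$ and $\widehat V_\Sigma\setminus(D_+\cup D_-)$. So $\widehat V_{\Sigma'}$ is Hausdorff. It is obtained from $\widehat V_\Sigma$ by replacing $Q_+$ and $Q_-$ with the single compact component
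$$Q=M_+\cup C_\sigma\cup M_-,\qquad M_\pm=Q_\pm\setminus{\rm int}\,D_\pm .$$

\smallskip
{\bf Step 2.} {\it The component $Q$ is standard.}
By Corollary~\ref{compl} there are diffeomorphisms $k^\pm:\mathbb B_1\times\mathbb S^1\to M_\pm$ with $k^\pm(v,s)=c_\sigma(v,\pm1,s)$ for $|v|=1$. By item 3 of Statement~\ref{top} we may assume that they satisfy the equality~(\ref{k}) for all $r\leq1$ close to $1$. Extend them to $\mathbb B_3\times\mathbb S^1$ by~(\ref{k}). We obtain two tubes whose images $M_\pm\cup C_\sigma$ cover $Q$ and intersect in $C_\sigma$, where
$$k^+(rv,s)=k^-((4-r)v,s).$$
The embeddings $d^\pm:\mathbb B_3\to\mathbb S^{n-1}$ given by
$$d^\pm(rv)=\Big(v\sin\frac{\pi r}4,\ \pm\cos\frac{\pi r}4\Big)$$
cover the sphere and overlap by the same rule, $d^+(rv)=d^-((4-r)v)$. Hence $k^\pm(w,s)\mapsto(d^\pm(w),s)$ is a trivialization of $Q$. This completes the induction.

\smallskip
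{\bf Step 3.} {\it Conclusion.}
The open set $V_f$ is the complement of finitely many points and smooth curves, so it is connected by general position. Thus $\widehat V_f$ is connected and standard. Any given $\sigma\in\Omega^1_f$ can be added last. Then $Q=\widehat V_f$, and Step 2 provides the tubes $k^\pm_\sigma$.

For $\sigma\in\Omega^{n-1}_f$, apply the same argument to $f^{-1}$. The set $V_f$ and the charts $\chi_\sigma$ stay the same, while $\lambda^s$ and $P_s$ become $\lambda^{-s}$ and $P_{-s}$, and all degrees change sign. Replacing $s$ by $-s$ in the tubes obtained for $f^{-1}$ gives the required tubes for $f$.
\end{demo}

\subsection{Proof of Lemma~\ref{key}}

{\bf Step 1.} {\it Ordering of the saddles.}
Fix a Riemannian metric on $\widehat V_f$ and a point $o$ outside all the sets $C_\sigma$. For each saddle $\sigma$, exactly one of the tubes $k^\pm_\sigma$ misses $o$. Denote it by $k_\sigma$ and its image by $K_\sigma$, so that $\partial K_\sigma\subset C_\sigma\subset K_\sigma$. Number the saddles $\sigma_1,\dots,\sigma_m$ so that the volumes of the sets $K_i=K_{\sigma_i}$ do not increase, and write $C_i=C_{\sigma_i}$. We claim that
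\begin{equation}\label{order}
C_i\cap K_l=\emptyset\qquad\text{for }i<l.
\end{equation}
Suppose not. The set $C_i$ is connected and misses $\partial K_l$, so it lies in ${\rm int}\,K_l$. The set $\widehat V_f\setminus{\rm int}\,K_l$ is connected, being the image of $\mathbb B_1\times\mathbb S^1$ under the other tube of $\sigma_l$. It misses $\partial K_i$ and contains $o\notin K_i$, so it misses $K_i$. Hence $K_i\subset{\rm int}\,K_l$, which contradicts the order of the volumes.

\smallskip
{\bf Step 2.} {\it Straightening of the collars.}
Start with any trivialization $\psi$ of $\widehat V_f$. Suppose that $\psi$ satisfies~(\ref{straight}) for $\sigma_1,\dots,\sigma_{l-1}$, and that the image of each $e_{\sigma_i}$, $i<l$, is an annulus bounded by two round spheres. Then $\psi(C_i)$ is the product of this annulus with $\mathbb S^1$.

By~(\ref{order}), $\psi(K_l)\subset\Pi\times\mathbb S^1$, where $\Pi$ is a component of the complement of these disjoint annuli in $\mathbb S^{n-1}$. The domain $\Pi$ is the sphere with finitely many disjoint closed round balls removed. Since $n-1\geq3$, it is simply connected.

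Let $d:\mathbb B_3\to\Pi$ be given by rescaled geodesic normal coordinates on a small round ball. Apply Proposition~\ref{tube} to the tube $k_{\sigma_l}=k^\pm_{\sigma_l}$. The new trivialization $\psi'$ agrees with $\psi$ on $C_1,\dots,C_{l-1}$, and by~(\ref{k})
$$\psi'\big(c_{\sigma_l}(v,u,s)\big)=\big(d((2\mp u)\Theta(s)v),\,s\big)\qquad\text{for }|u|\leq1 .$$
This is~(\ref{straight}) with $e_{\sigma_l}(v,u)=d((2\mp u)v)$, and the image of $e_{\sigma_l}$ is again bounded by two round spheres. After $m$ steps the lemma is proved. \hfill$\diamond$

\section{Embedding into a topological flow}\label{flow}

We now prove Theorem~\ref{main}. Let $\psi$ be the trivialization given by Lemma~\ref{key}.

\smallskip
{\bf Step 1.} {\it The flow on $V_f$.}
Transfer the flow $(z,s)\mapsto(z,s+t)$ to $\widehat V_f$ by $\psi$, and lift it to a smooth flow $X^t$ on the covering space $V_f$. The loops $s\mapsto\psi^{-1}(z,s)$ have degree $1$, so $X^1=f|_{V_f}$.

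\smallskip
{\bf Step 2.} {\it Extension to the saddles and their one-dimensional separatrices.}
Fix a saddle $\sigma$ and write $\Theta=\Theta_\sigma$. By~(\ref{straight}), on $C_\sigma$ the flow in $\widehat V_f$ is
$$c_\sigma(v,u,s)\mapsto c_\sigma\big(\Theta(s+t)^{-1}\Theta(s)v,\ u,\ s+t\big).$$
By~(\ref{collar}) and the uniqueness of path lifting, in the chart $\chi_\sigma$ we have, for $|u|\leq1$,
$$X^t(u\lambda^s,P_sv)=\big(u\lambda^{s+t},\ P_{s+t}\Theta(s+t)^{-1}\Theta(s)v\big).$$
Thus on $\mathbb U_1\cap\{y\neq0\}$
$$X^t(x,y)=(\lambda^tx,y_t),\qquad\text{where }\ \rho(y_t)=\lambda^{-t}\rho(y).$$
In particular, $y_t\to0$ as $y\to0$, uniformly for bounded $t$. Since $\mathbb U_1$ is a neighborhood of the axis $\{y=0\}$, the formula $X^t(x,0)=(\lambda^tx,0)$ extends the flow continuously to this axis, and $X^1=f$ there.

Doing this for all saddles, we obtain a continuous flow with $X^1=f$ on the complement of the nodes. It preserves $W^s_\sigma$ and $W^u_\sigma$ for every saddle $\sigma$.

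\smallskip
{\bf Step 3.} {\it Extension to the nodes.}
Let every $X^t$ fix the nodes. It remains to check continuity at them. The set $V_\emptyset$ is the complement of the nodes and of the stable manifolds of the saddles. So the flow preserves $V_\emptyset$, and therefore each of its components $W^s_\omega\setminus\omega$.

Let $F$ be a compact fundamental domain of $f$ in $W^s_\omega\setminus\omega$, and let $t_0>0$. The set $F'=\bigcup_{|t|\leq t_0}X^t(F)$ is a compact subset of $W^s_\omega$. If points $p_i\in W^s_\omega\setminus\omega$ tend to $\omega$, then $p_i\in f^{m_i}(F)$ with $m_i\to+\infty$. As $X^t$ commutes with $f=X^1$,
$$X^t(p_i)\in f^{m_i}(F')\qquad\text{for }|t|\leq t_0,$$
and these sets converge to $\omega$. So the flow is continuous at the sinks. The same argument for $f^{-1}$ and $X^{-t}$ gives continuity at the sources.

Hence $X^t$ is a topological flow on $S^n$ with $X^1=f$, and Theorem~\ref{main} is proved. \hfill$\diamond$

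\end{document}
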